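# Exact diffusion Monte Carlo and pure estimators for atoms and molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed-node diffusion Monte Carlo (DMC) algorithm with zero time-step error is presented for all-electron atoms and molecules. For any time step, the walkers and their genealogy have exactly the law of the continuous-time DMC process, so neither the energy nor the forward-walking estimators need a time-step extrapolation. The main result is that this takes finite mean work. We prove an explicit bound on the work per walker and unit time, uniform in the projection time, which assumes neither cusp conditions nor any regularity of the nodal surface. For small time steps the cost can be brought down to $1+o(1)$ evaluations of the trial function per walker and step. The variance is finite if the local energy is no more singular than the drift and the Coulomb potential, which we verify for the Li trial function used by Sarsa, Boronat and Casulleras. At fixed projection time, an accuracy $\varepsilon$ then costs $O(\varepsilon^{-2})$ evaluations, against $\varepsilon^{-5/2}$ for quadratic DMC.

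## I. INTRODUCTION

Diffusion Monte Carlo (DMC) supplies many of the reference energies of electronic-structure theory. It represents the imaginary-time Schrödinger equation by walkers that diffuse, drift and branch. For fermions the walk is confined by the nodes of a trial function $\psi$, which is the fixed-node (FN) approximation [1,2]. We keep that approximation throughout and study the error made in simulating the walk.

The walk is normally discretized with a time step $\Delta t$. A Metropolis test and regularized drifts and weights reduce the resulting bias considerably [1,3,4], but even the recent schemes require a small step or an extrapolation [5]. Higher-order factorizations are an alternative [6]. Sarsa, Boronat and Casulleras [7] found numerically that a quadratic algorithm (QDMC) keeps its $(\Delta t)^2$ behavior in the Li atom, provided that $\psi$ satisfies the cusp conditions. The proofs of convergence rates known to us concern smooth coefficients [8] or a one-dimensional model [9]. The difficulty is that the drift and the local energy diverge at the nodes, and the potential diverges at the coalescence points. In Ref. [9], exact simulation of the walk is regarded as impossible in realistic cases.

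A different route is domain Green's function Monte Carlo [10], which has also been formulated for a prescribed imaginary time [11]. It has no time-step error, and the move used below belongs to that family. In a FN Coulomb problem, however, the domains must shrink to zero near every node and coalescence point. To our knowledge, neither the mean number of moves nor the variance has been shown to be finite. Finiteness is not automatic: an unguided walk on spheres needs infinitely many moves to reach a boundary, and is usually truncated at the price of a bias.

Related tools come from probability theory. Rejection sampling of diffusions with Poisson marks is due to Beskos and Roberts and their collaborators, and has been localized and applied to killed diffusions [12]. A singular drift has been treated in one dimension [13]. Finite mean cost has recently been proved for general multivariate diffusions with bounded coefficients and bounded first derivatives [14], a class that excludes the DMC drift. Brownian moves on heat balls were developed by Deaconu, Herrmann and Maire [15]. A recent extension to drift and potential terms uses signed weights or frozen coefficients [16].

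The time step also affects observables that do not commute with the Hamiltonian. Their pure expectation values can be obtained by counting descendants [17], most simply with a variable that each walker passes to its offspring [18]. This relies on accurate branching, and the pure results of Ref. [7] depended on the propagator employed.

In this work we sample the FN DMC process exactly, genealogy included, and prove that the mean work is finite for any bound atom or molecule. The key step is an inequality showing that the square of the drift has a finite average over the mixed distribution, whatever the geometry of the nodes. All the results are analytical, and no simulation is reported.

Section II describes the algorithm and the pure estimators. The results are stated and proved in Sec. III, and Sec. IV contains the conclusions.

## II. METHOD

### A. Exact Diffusion Monte Carlo

We consider $N$ electrons and $N_n$ fixed nuclei of total charge $Z$, in atomic units. A configuration is a point $x\in\mathbb R^d$, with $d=3N$. The potential $V$ is the sum of the electron–nucleus and electron–electron Coulomb terms, and $\bar V$ is the sum of their absolute values. The trial function $\psi$ is real, normalized, continuous, and $C^2$ away from the coalescence points.

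Let $\Omega=\{\psi\ne0\}$, and let $\Omega_0$ be $\Omega$ without the coalescence points. The FN Hamiltonian is $H=-\frac12\nabla^2+V$ with form domain $H^1_0(\Omega)$. In terms of

$$
b=\frac{\nabla\psi}{\psi},\qquad \varphi=\frac{\nabla^2\psi}{2\psi},\qquad E_L=V-\varphi, \tag{1}
$$

and a fixed reference energy $E$, the walker density obeys

$$
-\partial_tf=-\tfrac12\nabla^2f+\nabla\cdot(bf)+(E_L-E)f . \tag{2}
$$

Equation (2) describes walkers that move as $dX=b(X)\,dt+dW$, with $W$ a Brownian motion, split in two at rate $(E-E_L)_+$, and die at rate $(E_L-E)_+$. We call this the *continuous process*. To define it despite the singularities, one removes walkers when they leave a bounded open set $\mathcal D$ with closure in $\Omega_0$, and lets $\mathcal D$ increase to $\Omega_0$.

Our algorithm needs one ingredient that ordinary DMC does not, namely a computable *envelope* $m(x)>0$ with a constant $L\ge1$. Let $s(x)$ be the smallest of $1/L$, the electron–nucleus distances $r_{iA}$, and the electron–electron distances $r_{ij}$. We require that $\ln m$ be $L$-Lipschitz, that $m\le Ce^{-\alpha|x|}$ for some $C,\alpha>0$, and that

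$$
|\psi|\le m,\qquad |\nabla\psi|\le Lm,\qquad \|\psi''\|\le 2Lm/s , \tag{3}
$$

where $\|\psi''\|$ is the operator norm of the Hessian. These are upper bounds only, and they do not restrict the shape of the nodes or the values of the cusps. An explicit envelope for Jastrow–Slater functions is given in Sec. III.

Fix $0<\kappa\le1/4$. At the position $x$ of a walker, compute

$$
M=\frac{4m}{s^2},\quad \omega=|b|^2+\frac{M}{|\psi|},\quad \rho=\frac{\kappa}{\sqrt\omega},\quad a=\frac{e\rho^2}{d},\quad \lambda=|E|+2\bar V+\frac{d\,\omega}{2\kappa}, \tag{4}
$$

where $e$ is Euler's number. Let $t_r>0$ be the time left until the next multiple of $\Delta t$. One *move* is made as follows.

1. Draw an exponential time $\theta$ of rate $\lambda$, a standard Gaussian vector $\xi\in\mathbb R^d$, and a uniform $U\in(0,1)$. Put $\tau=\min(\theta,t_r)$, $Q=|\xi|^2-2\ln U$ and $\sigma=ae^{-Q/d}$.

2. If $\sigma>\tau$, put $t=\tau$ and $y=x+\sqrt\tau\,\xi$. Otherwise put $t=\sigma$ and $y=x+\sqrt{\sigma Q}\,\xi/|\xi|$. Put $j=1$ if $t=\theta$, and $j=0$ otherwise.

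3. Accept with probability
$$
p=\frac{\psi(y)-j\,\nabla^2\psi(y)/(2\lambda)}{(1+2\kappa)\,\psi(x)} . \tag{5}
$$
On rejection, return to step 1 without advancing the clock.

4. Move the walker to $y$ and advance its clock by $t$. If $j=1$, replace it by $\lfloor w+U'\rfloor$ copies, where $U'$ is uniform in $(0,1)$ and
$$
w=1+\frac{E-E_L(y)}{\lambda-\varphi(y)} . \tag{6}
$$

Moves are repeated until every walker has reached the next multiple of $\Delta t$. Thus $\Delta t$ only fixes the times at which the population is measured. Unlike a Metropolis rejection, a rejection in step 3 consumes no imaginary time. If $\psi$ is an eigenfunction and $E$ its eigenvalue, then $w=1$ and there is no branching.

We measure work in *evaluations*. One evaluation is the computation of $\psi$, $\nabla\psi$, $\nabla^2\psi$, $m$ and the Coulomb terms at one point. Each pass through steps 1–3 needs one.

### B. Pure Estimators

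We assume that the system is bound. This means that the bottom $E_0$ of the spectrum of $H$ is an isolated eigenvalue of finite multiplicity, with gap $\gamma$ and projector $P$. We write $S=\|P|\psi|\,\|$ for the overlap and $\Phi_0=P|\psi|/S$ for the FN ground state. One has $S>0$ because a ground state can be chosen nonnegative. The variational energy of $\psi$ is denoted by $E_V$.

The calculation starts from independent walkers drawn from $\psi^2$, which can be done exactly by rejection from the exponential bound on $m$. It runs up to a multiple $T$ of $\Delta t$. Let $A$ be a function of the ancestral path $x(\cdot)$ of a walker, and let $\Sigma[A]$ be its sum over the descendants, at time $T$, of one initial walker. As the number of initial walkers grows, the average of $A$ over the final population converges to

$$
\langle A\rangle_T=\mathbb E\,\Sigma[A]\,/\,\mathbb E\,\Sigma[1]. \tag{7}
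$$

The choice $A_H=E_L(x(T))$ gives the mixed energy. The forward-walking estimator of a function $O$ corresponds to

$$
A_O=\text{the average of }O(x(l\Delta t))\text{ over the integers }l\text{ with }t_1\le l\Delta t\le T-t_2 . \tag{8}
$$

As in Refs. [7,18], the sum in Eq. (8) is stored in a variable attached to the walker, which is copied in step 4. We allow any $O$ bounded in modulus by a polynomial plus a multiple of $1/s$. This covers all the radial moments studied in Ref. [7], as well as the potential energy.

## III. RESULTS

Let $n(t)$ be the mean number of descendants of one initial walker at time $t$. Under the assumptions of Sec. II, the following statements hold for every $\Delta t>0$.

**(i) Exactness.** *The algorithm reaches $T$ almost surely. The positions at the multiples of $\Delta t$, together with their genealogy, have the law of the continuous process.*

**(ii) Work.** *The mean number of evaluations spent in propagating one initial walker and its descendants is at most*

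$$
(1+2\kappa)\left[\sum_{l=1}^{T/\Delta t}n(l\Delta t)+\frac{K}{\kappa^2}\int_0^Tn(t)\,dt\right]. \tag{9}
$$

*Here $K$ does not depend on $T$, $\Delta t$ or $\kappa$. With $\nu=N+N_n$, $k^2=L^2+16\nu(E_V+NZ^2)$, and $\|m\|$ the $L^2$ norm,*

$$
K=S^{-2}\left[|E|+3N(N+Z)k+1650\,d^2\sqrt\nu\,\|m\|\,k^2\right]. \tag{10}
$$

**(iii) Estimators.** *With $C_O$ independent of $\Delta t$, $T$, $t_1$ and $t_2$,*

$$
0\le\langle A_H\rangle_T-E_0\le\frac{E_V-E_0}{S^2}e^{-\gamma T},\qquad
\big|\langle A_O\rangle_T-\langle\Phi_0,O\Phi_0\rangle\big|\le C_O\big(e^{-\gamma t_1}+e^{-\gamma t_2}\big). \tag{11}
$$

**(iv) Variance.** *Suppose in addition that, for some constant $C$,*

$$
|E_L|\le C\,(|b|+1/s)\quad\text{on }\Omega_0 . \tag{12}
$$

*Then $\Sigma[1]$, $\Sigma[A_H]$ and $\Sigma[A_O]$ have finite variance for every $T$.*

We first construct the envelope, then prove the four statements, and finally check Eq. (12) for Li.

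### The trial wave function

Let $\psi=e^JD$, with the normalization absorbed in $J$. The $i$-th row $\chi_i(\mathbf r_i)\in\mathbb R^N$ of the determinant $D$ lists the orbitals at $\mathbf r_i$, with zeros for those of opposite spin. Suppose that $J$ is bounded, $|\nabla J|\le L_J$, and $\|J''\|\le L_J/\min(1,r_{iA},r_{ij})$. Suppose also that, for derivatives along any unit vector of $\mathbb R^3$,

$$
|\chi_i|,\ |\partial\chi_i|\le g,\qquad |\partial^2\chi_i|\le \frac{g}{\min(1,r_{iA})},\qquad g(\mathbf r)=g_0\sum_Ae^{-\zeta|\mathbf r-\mathbf R_A|}.
$$

Slater and Gaussian orbitals and Padé Jastrow factors satisfy such bounds. Put $g_i=g(\mathbf r_i)$, take $0<\eta\le\min(1,1/\zeta)$, and define

$$
m=e^Jm_D,\qquad m_D^2=\det\big[\chi_i\cdot\chi_l+\eta^2g_i^2\delta_{il}\big],\qquad L=L_J+\sqrt{2N}/\eta . \tag{13}
$$

Computing $m$ takes one additional $N\times N$ determinant.

The number $m_D$ is the volume spanned by the vectors $(\chi_i,\eta g_i\mathbf e_i)\in\mathbb R^{2N}$, where $\mathbf e_i$ is the standard basis. The $i$-th vector lies at distance at least $\eta g_i$ from the span of the others. Its length and its derivative with respect to $\mathbf r_i$ are both at most $\sqrt2g_i$. Hence $m$ decays exponentially and $|\nabla_i\ln m_D|\le\sqrt2/\eta$, so $\ln m$ is $L$-Lipschitz.

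Expansion in principal minors gives

$$
m_D^2=\sum_{B\subset\{1,\dots,N\}}v_B^2\prod_{i\in B}\eta^2g_i^2 , \tag{14}
$$

where $v_B$ is the volume spanned by the rows not in $B$. Replacing the rows in $B$ by vectors of lengths at most $g_i$ therefore gives a determinant of modulus at most $m_D/\eta^{|B|}$. Differentiating $D$ row by row, we obtain

$$
|D|\le m_D,\qquad |\nabla D|\le\frac{\sqrt N}{\eta}m_D,\qquad \|D''\|\le\Big(\frac N{\eta^2}+\frac1{\eta s}\Big)m_D .
$$

The product rule gives $|\nabla\psi|\le Lm$ and $\|\psi''\|\le(L^2+L/s)m$, which proves Eq. (3).

This envelope is also small in norm. Take the orbitals of each spin orthonormal, and let $J_0$ bound the change of $J$ when one electron is moved. Adding a row multiplies a squared volume by the squared distance of that row from the span of the others. The integral of this factor over the new position is the number of rows of that spin that were still missing, which is at least one. Thus $v_B^2\le\int D^2\prod_{i\in B}d\mathbf r_i$, and Eq. (14) yields

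$$
\|m\|^2\le\big(1+\eta^2\|g\|^2e^{2J_0}\big)^N .
$$

The choice $\eta=\min\{1,\,1/\zeta,\,e^{-J_0}/(\sqrt N\|g\|)\}$ gives $\|m\|^2\le e$. Then $K$ is bounded by a polynomial in $N$, $N_n$, $Z$, $|E|$, $|E_V|$, $\zeta$, $\|g\|$, $L_J$, $e^{J_0}$ and $1/S$. The last two quantities can themselves grow rapidly with the size of the system.

### Local bounds

We return to a general $\psi$ obeying Eq. (3). Between $x$ and $y$, each interparticle distance changes by at most $\sqrt2|y-x|$. For $|y-x|\le s(x)/4$ we thus have $s(y)\ge(1-\sqrt2/4)s(x)$ and $m(y)\le e^{1/4}m(x)$. Since $L\le1/s$, this gives

$$
\|\psi''(y)\|\le M(x)\qquad\text{for }|y-x|\le s(x)/4 . \tag{15}
$$

From $M\ge4|\psi|/s^2$ it follows that $\rho\le s(x)/8$. Let $|y-x|\le\rho$ and $c=|b(x)|/\sqrt{\omega(x)}\le1$. Taylor's formula bounds $|\psi(y)/\psi(x)-1|$ by $\kappa c+\kappa^2(1-c^2)/2$, which is at most $\kappa$. Together with $|\nabla^2\psi(y)|\le dM(x)$, this gives

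$$
\left|\frac{\psi(y)}{\psi(x)}-1\right|\le\kappa,\qquad \frac{|\nabla^2\psi(y)|}{2\lambda}\le\kappa|\psi(x)|,\qquad |\varphi(y)|\le\tfrac23\,d\,\omega(x). \tag{16}
$$

In particular the closed ball of radius $\rho$ lies in $\Omega_0$, and Eq. (5) is a probability. Since $|V(y)|\le2\bar V(x)$, we also have

$$
q(y):=\lambda-\varphi(y)>|E_L(y)-E| , \tag{17}
$$

so that $0<w<2$.

The local scales vary little over the ball. We have $M(x)\le e^{1/8}(1+\sqrt2/8)^2M(y)\le1.6M(y)$, and hence $M(x)/|\psi(x)|\le2M(y)/|\psi(y)|$. From $|\nabla\psi(x)|\le|\nabla\psi(y)|+M(x)\rho$ we get

$$
|b(x)|^2\le\Big(\tfrac54|b(y)|+\tfrac14\sqrt{M(x)/|\psi(x)|}\Big)^2\le\tfrac{15}8|b(y)|^2+\tfrac38\,M(x)/|\psi(x)| .
$$

These bounds, and the one on the distances, give

$$
\omega(x)\le3\,\omega(y),\qquad \bar V(x)\le\tfrac32\bar V(y). \tag{18}
$$

### The law of one move

Let $p_t$ be the density of $W_t$, and let $\sigma_W$ be the first time $t>0$ at which $p_t(W_t)\le p_a(0)$. This is the exit time from the heat ball $|z|^2<d\,t\ln(a/t)$, whose largest radius is $\sqrt{da/e}=\rho$. Its law is known [15,19], and we recall the argument.

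The Brownian-bridge density shows that $1/p_t(W_t)$ is a positive continuous martingale when time runs backwards. It tends to zero as $t\to0$, by the law of the iterated logarithm. Optional stopping at the level $1/p_a(0)$ then gives

$$
\mathbb P(\sigma_W>\tau\mid W_\tau=\sqrt\tau\,\xi)=\big[1-(\tau/a)^{d/2}e^{|\xi|^2/2}\big]_+ . \tag{19}
$$

The right-hand side equals $\mathbb P(\sigma>\tau\mid\xi)$ in step 1. As this holds for every $\tau$, the times $\sigma$ and $\sigma_W$ have the same law. At exit the squared radius is $d\,\sigma\ln(a/\sigma)=\sigma Q$. The exit direction is uniform and independent of the exit time, just as $\xi/|\xi|$ is uniform and independent of $Q$. Steps 1 and 2 therefore sample $x+W$ stopped at $\min(\sigma_W,\theta,t_r)$.

Consider now a walker of the continuous process starting at $x$. By Eq. (17), its births and deaths inside the ball can be generated by thinning. Marks occur along the path at rate $q(X_t)$. A mark is a birth with probability $(E-E_L)_+/q$, a death with probability $(E_L-E)_+/q$, and has no effect otherwise. This is the rule in step 4.

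Stop the walker at the first mark, at the exit of $X-x$ from the heat ball, or at $t_r$, whichever comes first. By the formulas of Girsanov and Itô, the density of the law of $X$ with respect to Brownian motion, up to a bounded stopping time $t$ inside a compact subset of $\Omega_0$, is

$$
\frac{\psi(X_t)}{\psi(x)}\exp\Big(-\int_0^t\varphi(X_{t'})\,dt'\Big). \tag{20}
$$

Given the path, the probability of no mark before $t$ is $\exp(-\lambda t+\int_0^t\varphi)$. The two path integrals cancel, leaving $e^{-\lambda t}\psi(X_t)/\psi(x)$. The factor $e^{-\lambda t}$ is the survival probability of $\theta$. A mark at $t$ contributes a further factor $q(y)$, where the proposal has $\lambda$. The true law of $(t,y,j)$ therefore has density

$$
\frac{\psi(y)}{\psi(x)}\Big(1-j\,\frac{\varphi(y)}{\lambda}\Big)=(1+2\kappa)\,p \tag{21}
$$

with respect to the proposal. Thus step 3 is exact rejection sampling. Since the density (21) has mean one, a move needs $1+2\kappa$ trials on average.

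By the strong Markov property, successive moves cut the continuous process into consecutive pieces. It remains to show that finitely many pieces exhaust it.

### The number of moves

Call a move *interrupted* if it ends before $t_r$. We first compare the probability of an interruption with the mean duration of the move.

The variable $Q$ is chi-squared with $d+2$ degrees of freedom. For $d\ge3$ this gives

$$
\mathbb E\sigma=a(1+2/d)^{-(d+2)/2}\ge\frac{3\rho^2}{4d}.
$$

The density of $\sigma$ on $(0,a)$ is proportional to $t^{d/2-1}\Lambda^{d/2}$, with $\Lambda=\ln(a/t)$. The second derivative of its logarithm is

$$
t^{-2}\Big[1-\frac d2+\frac d2\,\frac{\Lambda-1}{\Lambda^2}\Big]\le t^{-2}\Big(1-\frac{3d}8\Big)<0 .
$$

A log-concave density has a log-concave survival function, so $\mathbb P(\sigma>t+\tau)\le\mathbb P(\sigma>t)\,\mathbb P(\sigma>\tau)$. Integration over $t$ gives

$$
\mathbb P(\sigma\le\tau)\le\frac{\mathbb E\min(\sigma,\tau)}{\mathbb E\sigma}\le\frac{4d\,\omega(x)}{3\kappa^2}\,\mathbb E\min(\sigma,\tau). \tag{22}
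$$

This remains true after averaging over the independent time $\tau$.

Let $\bar t$ be the mean duration of an accepted move. The density (21) is at least $1/2$ everywhere and at most $5/4$ on exits. By Eq. (22), an accepted move ends in an exit with probability at most $\frac{10}3d\,\omega\,\bar t/\kappa^2$. It ends in a mark with probability

$$
\mathbb E\int_0^tq(X_{t'})\,dt'\le\Big(|E|+2\bar V(x)+\frac{d\,\omega(x)}{6\kappa^2}\Big)\bar t .
$$

Adding the two and using Eq. (18), we find

$$
\mathbb P(\text{interrupted})\le\mathbb E\int_0^t\Gamma(X_{t'})\,dt',\qquad \Gamma=|E|+3\bar V+\frac{11\,d\,\omega}{\kappa^2}. \tag{23}
$$

Different moves cover disjoint portions of the walkers' lives. Summing Eq. (23) over all moves, the mean number of interrupted moves is at most $\int_0^T\!\int f\,\Gamma\,dx\,dt$, where $f$ is the mean density of the continuous process. All terms are nonnegative, so this step does not presuppose termination. Each remaining move ends with one walker at a multiple of $\Delta t$, and these moves give the sum in Eq. (9).

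To identify $f$, we use two standard results. The many-to-one formula [20] states that $\mathbb E\Sigma[A]=\mathbb E[A\,e^{\int(E-E_L)}]$, the right-hand side referring to a single diffusion $X$. The Feynman–Kac formula [21] states that, for a Coulomb potential and an arbitrary open set $\Omega$, $(e^{-tH}v)(x)$ is the expectation of $e^{-\int V}v(x+W_t)$ restricted to Brownian paths that stay in $\Omega$.

We apply the first formula and Eq. (20) in $\mathcal D$, and let $\mathcal D$ increase to $\Omega_0$. Since $E_L+\varphi=V$, and Brownian motion almost surely avoids the coalescence points, the second formula gives

$$
f(x,t)=e^{(E-E_0)t}\,|\psi(x)|\,u_t(x),\qquad u_t=e^{-t(H-E_0)}|\psi| . \tag{24}
$$

Here $|\psi|\in H^1_0(\Omega)$, being the $H^1$ limit of the compactly supported functions $(|\psi|-\epsilon)_+$.

The problem is now to bound the mixed average of $|b|^2$. We claim that every nonnegative $u\in H^1_0(\Omega)$ satisfies

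$$
\int_\Omega u\,\frac{|\nabla\psi|^2}{|\psi|}\le4\,\|\nabla\psi\|\,\|\nabla u\|+16\,d\int_\Omega uM . \tag{25}
$$

Let $\delta_i(x)$ be the distance from $x$ to the nearest zero of $\psi$ along the $i$-th coordinate line, infinite if there is none. The one-dimensional Hardy inequality, applied on each interval of each such line, gives

$$
\|u/\delta_i\|\le2\|\partial_iu\| .
$$

This directional form, used by Davies [22], holds for every open set.

Suppose that $(\partial_i\psi)^2>16M|\psi|$ at a point $x\in\Omega_0$, with $\psi(x)>0$ for definiteness. Then

$$
h:=\frac{2\psi}{|\partial_i\psi|}<\frac12\sqrt{\frac\psi M}\le\frac s4 .
$$

By Eq. (15), at distance $h$ in the descending direction the trial function is at most $\psi-2\psi+Mh^2/2<0$. Hence $\delta_i\le h$. Whether or not the supposition holds, it follows that

$$
\frac{(\partial_i\psi)^2}{|\psi|}\le16M+\frac{2|\partial_i\psi|}{\delta_i}.
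$$

Multiplying by $u$, summing over $i$, and using the Schwarz and Hardy inequalities proves Eq. (25).

Only norms remain to be estimated. The three-dimensional Hardy inequality and the hydrogenic lower bound give

$$
\|v/s\|^2\le L^2\|v\|^2+4\nu\|\nabla v\|^2,\qquad H+NZ^2\ge-\tfrac14\nabla^2 . \tag{26}
$$

By the spectral theorem, $\|u_t\|\le1$ and $\|\nabla u_t\|^2\le4(E_V+NZ^2)$. For all $t\ge0$ we therefore have

$$
\|u_t/s\|\le k,\qquad \|\nabla u_t\|\le k/2,\qquad \|m/s\|\le\sqrt{5\nu}\,k\,\|m\| .
$$

Equation (25) now yields

$$
\int|\psi|\,u_t\,\omega\le k^2+4(16d+1)\,\|m/s\|\,\|u_t/s\|\le150\,d\sqrt\nu\,\|m\|\,k^2 .
$$

In addition, $\int|\psi|u_t\bar V\le N(N+Z)k$ and $S^2\le\int|\psi|u_t\le1$. It follows that $\int f\,\Gamma\,dx\le K\kappa^{-2}n(t)$, which proves Eq. (9). The number of moves has finite mean and is thus almost surely finite. This completes the proof of (i) and (ii).

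The logarithmic derivative of $n(t)$ lies between $E-E_V$ and $E-E_0$. Dividing Eq. (9) by the number of walker-steps $\sum_ln(l\Delta t)$ therefore gives $(1+2\kappa)[1+O(\Delta t/\kappa^2)]$, uniformly in $T$. With $\kappa=(\Delta t)^{1/3}$, the cost per walker and step is $1+O((\Delta t)^{1/3})$ evaluations. In this limit an exact step needs no more evaluations than a step of linear DMC, although accuracy itself does not require a small $\Delta t$.

### Energy and pure expectation values

By Eqs. (3) and (26), $\psi\in H^2(\mathbb R^d)$ and $V\psi\in L^2$. Thus $|\psi|$ lies in the domain of $H$, with $H|\psi|=E_L|\psi|$. The argument leading to Eq. (24), with $O$ inserted at time $t$, gives

$$
\langle A_H\rangle_T=\frac{\langle H|\psi|,u_T\rangle}{\langle|\psi|,u_T\rangle},\qquad
\langle O(x(t))\rangle_T=\frac{\langle u_{T-t},O\,u_t\rangle}{\langle|\psi|,u_T\rangle}. \tag{27}
$$

Neither expression contains $\Delta t$. The spectral theorem gives the first part of Eq. (11), and also $\|u_t-S\Phi_0\|\le e^{-\gamma t}$. The second part follows once $\|Ou_t\|$ is bounded uniformly in $t$. The term $1/s$ is covered by $\|u_t/s\|\le k$.

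For polynomial growth we use an Agmon-type weight. Put $v=e^Fu_t$, with $F=\beta\min(|x|,R)$ and $0<\beta<\min(\alpha,\sqrt\gamma)$. Then

$$
\tfrac12\partial_t\|v\|^2=-\langle v,(H-E_0)v\rangle+\tfrac12\|v\nabla F\|^2\le-\gamma\|v\|^2+\gamma\|Pv\|^2+\tfrac12\beta^2\|v\|^2 .
$$

Since $P$ has finite rank, there is an $R_0$ with $\|P\,1_{|x|>R_0}\|\le1/2$. Hence $\|Pv\|^2\le2e^{2\beta R_0}+\|v\|^2/2$, and

$$
\partial_t\|v\|^2\le-(\gamma-\beta^2)\|v\|^2+4\gamma e^{2\beta R_0}.
$$

So $\|v\|$ is bounded uniformly in $t$ and $R$. Letting $R\to\infty$ proves (iii).

### Statistical errors

Assume Eq. (12). For a single diffusion started from $\psi^2$, write $G_{t,t'}=\exp\int_t^{t'}(E-E_L)$ and $I=\int_0^T|E-E_L|$. The expectations below are first restricted to paths that stay in $\mathcal D$. The bounds are uniform in $\mathcal D$ and pass to the limit by monotone convergence.

For $A\ge0$, classifying pairs of walkers by the time at which their ancestors split gives the many-to-two formula [20],

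$$
\mathbb E\,\Sigma[A]^2=\mathbb E[G_{0,T}A^2]+2\,\mathbb E\int_0^TG_{0,t}\,(E-E_L(X_t))_+\,\big(\mathbb E[G_{t,T}A\mid X_{[0,t]}]\big)^2dt .
$$

The Jensen and Hölder inequalities then give

$$
\mathbb E\,\Sigma[A]^2\le\mathbb E[A^2(1+2I)e^{2I}]\le\big(\mathbb E A^{5/2}\big)^{4/5}\big(\mathbb E\,e^{20I}\big)^{1/5}. \tag{28}
$$

We bound the exponential moment first. Let $v\in C_c^\infty(\Omega_0)$. The identity $\nabla\cdot b=2\varphi-|b|^2$ gives $\|bv\|^2=2\int\varphi v^2+2\int v\,b\cdot\nabla v$, and therefore

$$
\|bv\|^2\le4\|\nabla v\|^2+4\int|\varphi|v^2 .
$$

By Eq. (12), both $|\varphi|$ and $|E-E_L|$ are bounded by a multiple of $|b|+1/s$. Using Eq. (26) and absorbing the term linear in $\|bv\|$, we get $\|bv\|\le C'(\|\nabla v\|+\|v\|)$. Consequently

$$
\int\big(|\varphi|+20|E-E_L|\big)v^2\le C''(\|\nabla v\|+\|v\|)\,\|v\|\le\tfrac12\|\nabla v\|^2+c_0\|v\|^2 .
$$

The Dirichlet operator $-\frac12\nabla^2+\varphi-20|E-E_L|$ on $\mathcal D$ is thus bounded below by $-c_0$, for every $\mathcal D$. Equation (20) and the Feynman–Kac formula give $\mathbb E\,e^{20I}\le e^{c_0T}$.

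For the other factor, Eq. (20) shows that the diffusion is reversible with respect to $\psi^2$, so $X_t$ has density at most $\psi^2$. Polynomials and $s^{-5/2}$ are integrable against $\psi^2$. By Eq. (12), it remains to treat $|b|^{5/2}$. Almost every coordinate line avoids the coalescence points. On an interval of such a line, maximal among those where $\psi\ne0$, integration by parts gives

$$
\int|\partial_i\psi|^{5/2}|\psi|^{-1/2}\le3\int|\psi|^{1/2}|\partial_i\psi|^{1/2}|\partial_i^2\psi| ,
$$

because the boundary terms vanish at the nodes and at infinity. The integrand on the right is bounded by a multiple of $m^2/s$, which is integrable over $\mathbb R^d$. Hence $\int\psi^2|b|^{5/2}<\infty$, and Eq. (28) applied to $|A|$ proves (iv).

By the central limit theorem, $O(\varepsilon^{-2})$ initial walkers determine the ratio (7) to accuracy $\varepsilon$ at any prescribed confidence. By (ii), the mean work at fixed $T$ is $O(\varepsilon^{-2})$. A scheme whose bias is proportional to $(\Delta t)^r$ needs $\Delta t\sim\varepsilon^{1/r}$ in addition. Its work is of order $\varepsilon^{-3}$ for linear DMC and $\varepsilon^{-5/2}$ for QDMC.

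### The Li atom

The trial function of Ref. [7] has a Padé Jastrow factor and the orbitals

$$
\chi^{1s}=e^{-\zeta_{1s}r}\,e^{-w_0r/(1+v_0r)},\qquad \chi^{2s}=(1+c_1r)\,e^{-\zeta_{2s}r}\,e^{-w_0r/(1+v_0r)} .
$$

We take positive parameters in the Padé denominators and $\zeta_{1s}>\zeta_{2s}>0$, so that the envelope (13) applies. The two nuclear cusp conditions imposed there give $c_1=-\mu$, with $\mu=\zeta_{1s}-\zeta_{2s}$. If electrons 1 and 2 have equal spin, then

$$
\psi=e^Y\Theta,\qquad \Theta=z(r_2)-z(r_1),\qquad z(r)=(1-\mu r)e^{\mu r},
$$

where $\nabla Y$ is bounded and $|\nabla^2Y|\le C/s$. One has $z'=-\mu^2re^{\mu r}$ and $\nabla^2z=-\mu^2(3+\mu r)e^{\mu r}$. For $r_1\ge r_2$, the inequality $e^{\mu r}-1\le\mu re^{\mu r}$ gives

$$
0\le\nabla^2\Theta\le\mu^2\big[(3+\mu r_1)e^{\mu r_1}-3\big]\le4\mu^3r_1e^{\mu r_1}\le4\mu|\nabla\Theta| .
$$

By antisymmetry, $|\nabla^2\Theta|\le4\mu|\nabla\Theta|$ everywhere. Finally, $\nabla\Theta/\Theta=b-\nabla Y$ and

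$$
E_L=V-\tfrac12\nabla^2Y-\tfrac12|\nabla Y|^2-\nabla Y\cdot\frac{\nabla\Theta}{\Theta}-\frac{\nabla^2\Theta}{2\Theta}.
$$

Every term is bounded by a multiple of $|b|+1/s$. Equation (12) therefore holds throughout $\Omega_0$, including near $r_1=r_2=0$, where the nodal surface is singular.

## IV. CONCLUSIONS

The quadratic time-step error observed for Li in Ref. [7] can be replaced by zero error for any bound atom or molecule whose trial function has an envelope. This applies to the energy and to the pure estimators alike, and the cusp conditions are no longer needed. What the analysis adds to earlier time-step-free methods is a proof that the walk can be completed in the presence of nodes and Coulomb singularities, with an explicit bound on its mean cost. The bound rests on Eq. (25), which holds for arbitrary nodal geometry.

The FN error and the exponentially small projection errors in Eq. (11) remain, as would the bias of any population control added to the algorithm. Finite variance has been proved under Eq. (12) and at fixed $T$. Its growth with $T$ is that of the continuous process. The constants in Eqs. (4) and (10) are conservative, and the accuracy at which the algorithm overtakes a tuned discretization in computer time has to be determined numerically.
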